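\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\tR}{\widetilde{\mathbb{R}}}
\newcommand{\tS}{\widetilde{\mathbb{S}}^1}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bX}{\bar{X}}
\newcommand{\bU}{\bar{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Hecke characters and Lichtenbaum's formalism]{Hecke characters and Lichtenbaum's formalism for a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morin has listed nine axioms for the conjectural Lichtenbaum topos of a number field $F$. For $F$ totally imaginary, he has shown that any topos satisfying them yields a complex of \'etale sheaves whose Euler characteristic is, up to sign, the leading coefficient of $\zeta_F(s)$ at $s=0$. We give a shorter proof. Its main step is a two-term acyclic resolution of the \'etale sheaf of Hecke characters, obtained by restricting characters to the archimedean id\`eles and then to the units. This makes the structure theory of the connected component of the id\`ele class group unnecessary. We also give a short proof of Morin's identification of the abelian fundamental group with the Arakelov Picard group.
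\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of Lichtenbaum \cite{Li}, the leading coefficient at $s=0$ of the zeta function of an arithmetic scheme is an Euler characteristic of the sheaf $\Z$ in a suitable topology. Let $F$ be a number field and let $\bX$ be the Arakelov compactification of $X=\Spec(\OO_F)$. The cohomology constructed in \cite{Li} from the Weil group has the expected values in degrees at most $3$, but Flach \cite{Fl} found it to be infinitely generated in even degrees $\geq4$. For $F$ totally imaginary, Morin \cite{MoWE} removed the unwanted groups by truncating a complex of sheaves on the Artin--Verdier \'etale topos $\bX_{et}$. In \cite{Mo} he stated Axioms (1)--(9) for the conjectural Lichtenbaum topos $\bX_L$, of which he gave a model in \cite{MoII}, and he proved that the truncation succeeds for any model. Our purpose is to simplify the proof of this result (\cite{Mo} Theorems 1.1 and 6.13).

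\begin{thm}[Lichtenbaum's formalism, Morin]\label{main}
Let $F$ be totally imaginary and let $\gamma:\bX_L\to\bX_{et}$ satisfy Axioms $(1)$--$(9)$. With $\varphi:X_L\to\bX_L$ the open embedding, put
$$\HH^n:=\HH^n(\bX_{et},\tau_{\leq2}R\gamma_*(\varphi_!\Z)),\qquad H^n_c(\tR):=H^n(\bX_L,\varphi_!\tR).$$
\begin{enumerate}
\item[(a)] The groups $\HH^n$ are finitely generated and vanish for $n\geq4$. For every $n$, the canonical map $\HH^n\otimes\R\to H^n_c(\tR)$ is bijective.
\item[(b)] Cup product with the fundamental class $\theta\in H^1(\bX_L,\tR)$ turns $H^*_c(\tR)$ into an acyclic complex of finite dimensional vector spaces.
\item[(c)] One has $\mathrm{ord}_{s=0}\,\zeta_F(s)=\sum_n(-1)^n\,n\dim H^n_c(\tR)$ and, for any bases $B^n$ of the groups $\HH^n/\mathrm{tors}$,
$$\zeta_F^*(0)=\pm\prod_{n\geq0}|\HH^n_{\mathrm{tors}}|^{(-1)^n}\Big/\det(H^*_c(\tR),\theta,B^*).$$
\end{enumerate}
\end{thm}

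The difficult point is the acyclicity of the sheaf $R^2\gamma_*\Z$. In \cite{MoWE} the corresponding statement is deduced from the Weil-\'etale cohomology groups in degrees up to $5$, which the axioms do not provide. The proof in \cite{Mo} Section 6.3 expresses this sheaf through the connected components of the $S$-id\`ele class groups. It compares these with the connected components of the full id\`ele class groups by a functorial computation of $H^3(\bU_{et},\Z)$ for varying \'etale $\bX$-schemes $\bU$, based on the vanishing of $H^3(G_K,\Z)$ for number fields $K$. It then applies Tate's structure theorem for the connected component, and finally glues at the complex places.

None of these steps is needed here. We consider instead the sheaf $\mathcal{H}=R^1\gamma_*\tS$, whose local sections are Hecke characters. A character of finite order vanishes locally, so a section of $\mathcal{H}$ is determined by its infinity type. An infinity type occurs exactly when it has finite order on the units. These two facts amount to an exact sequence
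$$0\to\mathcal{H}\to\{\text{infinity types}\}\to\Hom(\text{units},\R/\Q)\to0.$$
The middle term is built from skyscraper sheaves and the last one comes from a rational Galois module, so their cohomology is immediate. The computation in low degrees is also shortened: a single exact sequence, natural in the coefficients, gives both the groups and the comparison maps of (a).

The criterion on infinity types is due to Weil \cite{We}. It rests on Chevalley's theorem on congruence subgroups of units \cite{Ch}, of which we include the standard proof. From \cite{Mo} we keep the use of the exponential sequence, the reduction to $R^2\gamma_*\Z$, the Artin--Verdier computation of $H^*(\bX_{et},\Z)$ for $\bX$ itself, and the count of torsion points in degree $3$. The final regulator calculation is that of \cite{Li}. Later work extends the truncation to $S$-integers \cite{Chiu}, defines the complexes directly by duality \cite{MoZ}, or refines the Weil group so as to avoid truncation \cite{Cl}; it concerns specific constructions rather than an arbitrary model of the axioms.

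Section \ref{sect-pi1} gives a short proof of the other principal result of \cite{Mo}, the computation of the abelian fundamental group which motivates the axioms. Theorem \ref{main} is proved, independently of it, in Sections \ref{sect-axioms} and \ref{sect-coh}.

\section{Preliminaries}

\subsection{The Arakelov Picard group}
We write $\Sone=\R/\Z$, $\Hom_c$ for continuous homomorphisms, and $G^D=\Hom_c(G,\Sone)$. For a number field $K$, let $C_K$ be the id\`ele class group, $\mu_K$ the group of roots of unity, and $K_\infty^\times=\prod_{w\mid\infty}K_w^\times$. For any place $w$, the kernel of the normalized absolute value $|\cdot|_w$ is denoted by $\OO_w^\times$, and $W_{k(w)}=K_w^\times/\OO_w^\times$.

Let $X_\infty$ be the set of archimedean places of $F$ and let $r=|X_\infty|-1$. The maps $\log|\cdot|_v$ identify $W:=\prod_{v\mid\infty}W_{k(v)}$ with $\R^{X_\infty}$. The image $\Lambda\simeq\OO_F^\times/\mu_F$ of the units in $W$ is a discrete subgroup of rank $r$. The group $\Pic(\bX)$, which is the quotient of $C_F$ by the image of $\prod_v\OO_v^\times$, sits in an exact sequence
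\begin{equation}\label{pic}
0\to\Lambda\to W\to\Pic(\bX)\to Cl(F)\to0,
\end{equation}
in which $W/\Lambda$ is an open subgroup of $\Pic(\bX)$. The kernel $\Pic^1(\bX)$ of $\log|\cdot|:\Pic(\bX)\to\R$ is compact. Any archimedean place gives a section of this map, so $\Pic(\bX)\simeq\R\times\Pic^1(\bX)$.

\subsection{Topological fundamental groups}
Let $\T$ be the topos of sheaves on locally compact Hausdorff spaces, for the open cover topology, and let $y$ be the Yoneda embedding. The classifying topos $B_G$ of a locally compact group $G$ is the category of $yG$-objects of $\T$. For a topos $t:\mathcal{E}\to\T$ and a locally compact abelian group $A$, put $\widetilde{A}=t^*yA$. This is the constant sheaf when $A$ is discrete. Since $\R\to\Sone$ has local sections, the \emph{exponential sequence}
\begin{equation}\label{exp}
0\to\Z\to\tR\to\tS\to0
\end{equation}
is exact.

Suppose that $t$ is connected and locally connected, with a section $p$. Then $H^0(\mathcal{E},\widetilde{A})=A$. The only property of the fundamental group $\pi_1(\mathcal{E},p)$ that we use is its universal one: it classifies torsors under groups coming from $\T$ (see \cite{Moe}, \cite{BM}). If it is pro-represented by a strict pro-group $(G_\alpha)$ of locally compact groups, this reads
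\begin{equation}\label{H1}
H^1(\mathcal{E},\widetilde{A})=\varinjlim\Hom_c(G_\alpha,A).
\end{equation}
For instance $H^1(B_G,\widetilde{A})=\Hom_c(G,A)$. If $t$ is locally simply connected, then $\pi_1(\mathcal{E},p)$ is a group object of $\T$ and
\begin{equation}\label{H1int}
R^1t_*\tS=\pi_1(\mathcal{E},p)^D,\qquad\text{where }\mathcal{G}^D:=\underline{\Hom}_\T(\mathcal{G},y\Sone).
\end{equation}

\subsection{The Artin--Verdier \'etale topos}\label{subsect-etale}
Assume that $F$ is totally imaginary. A connected \'etale $\bX$-scheme is a pair $\bU=(U,U_\infty)$, where $U$ is a connected separated \'etale $X$-scheme and $U_\infty$ is a set of archimedean places of its function field. This field will always be called $K$. Coverings are the families which are surjective, archimedean points included. We describe presheaves by their values on connected objects. The quotient of $C_K$ by the image of $\prod_{w\in\bU}\OO_w^\times$ is denoted by $C_{\bU}$, so that $C_{\bX}=\Pic(\bX)$.

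A sheaf is called \emph{acyclic} if its cohomology on $\bX_{et}$ vanishes in positive degrees. We shall meet two kinds of acyclic sheaves.

\emph{Skyscraper sheaves.} A place $v\in X_\infty$ defines two points $\eta_v,u_v:\underline{Sets}\to\bX_{et}$. The fibre $\eta_v^*\bU=\Hom_X(\Spec F_v,U)$ is the set of all places of $K$ above $v$, and $u_v^*\bU$ is the subset of those in $U_\infty$. For a point $q$ and an abelian group $B$, the sections of $q_*B$ over $\bU$ are the maps $q^*\bU\to B$. Hence $q_*$ is exact and $q_*B$ is acyclic.

\emph{Rational Galois modules.} Let $\xi:\Spec(F)_{et}\to\bX_{et}$ be the generic point and let $M$ be a sheaf of $\Q$-vector spaces on $\Spec(F)$. Galois cohomology is torsion in positive degrees, so $H^n(K,M)=0$ for $n>0$ and all finite $K/F$. Hence $R\xi_*M=\xi_*M$, and $\xi_*M$ is acyclic.

\subsection{Classical results}
Besides the unit theorem, the finiteness of the class group and Chebotarev's theorem, we use the following four results. All four are also used in \cite{Mo}.

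\emph{The existence theorem} (\cite{Ne} Chapter VI). An open subgroup of finite index of $C_K$ is the norm group of a finite abelian extension of $K$. This extension is unramified at each finite place $w$ for which the subgroup contains $\OO_w^\times$.

\emph{The class number formula} (\cite{Ne} Chapter VII). The function $\zeta_F(s)$ vanishes to order $r$ at $s=0$, and $\zeta_F^*(0)=-|Cl(F)|\,R_F/|\mu_F|$, where $R_F$ is the regulator.

\emph{The \'etale cohomology of $\Z$} (Artin--Verdier duality, see \cite{Mi} II.2 and II.3.1). For $F$ totally imaginary, the groups $H^n(\bX_{et},\Z)=H^n(X_{et},\Z)$ are
\begin{equation}\label{AV}
Cl(F)^D,\quad\Hom(\OO_F^\times,\Q/\Z),\quad0\qquad\text{for } n=2,\ n=3,\ n\geq4.
\end{equation}

\emph{The cohomology of $B_\R$} (\cite{Fl} Proposition 9.6). One has
\begin{equation}\label{BR}
H^n(B_\R,\Z)=0\text{ for }n\geq1,\qquad H^n(B_\R,\tR)=0\text{ for }n\geq2.
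\end{equation}

\section{Pontryagin duality and the abelian fundamental group}\label{sect-pi1}

In this section $F$ is arbitrary. The next result is \cite{Mo} Theorem 4.3. It is proved there by a representability argument and a computation of $H^2(B_\R,\Pic^1(\bX))$. Both can be avoided by splitting the extension before dualizing it.

\begin{thm}[Morin]
Let $t:\bX_L\to\T$ be connected, locally connected and locally simply connected, with a section $p$. Assume that, for $n=0,1,2$,
$$R^nt_*\Z=\Z,\ 0,\ y(\Pic^1(\bX)^D)\qquad\text{and}\qquad R^nt_*\tR=y\R,\ y\R,\ 0.$$
Then $\pi_1(\bX_L,p)^{DD}\simeq y\Pic(\bX)$. If $\pi_1(\bX_L,p)$ is represented by a locally compact group $G$, then its maximal Hausdorff abelian quotient $G^{ab}$ is topologically isomorphic to $\Pic(\bX)$.
\end{thm}

\begin{proof}
Put $E=\pi_1(\bX_L,p)^D$ and $\Delta=\Pic^1(\bX)^D$. By (\ref{exp}) and (\ref{H1int}) there is an exact sequence $0\to y\R\to E\to y\Delta\to0$ in $\T$. Evaluation at the one-point space is exact, and gives an extension of abstract groups $0\to\R\to E(*)\to\Delta\to0$. It splits because $\R$ is divisible. As $\Delta$ is discrete, $y\Delta$ is a constant sheaf, so a splitting $\Delta\to E(*)$ is the same thing as a splitting $y\Delta\to E$. Thus $E\simeq y(\R\times\Delta)$.

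For any locally compact group $G$, a section of $(yG)^D$ over a space $Z$ is a continuous map $Z\times G\to\Sone$ which is a homomorphism in the second variable. Hence $(yG)^D=y((G^{ab})^D)$. Pontryagin duality now gives $E^D\simeq y(\R\times\Pic^1(\bX))\simeq y\Pic(\bX)$ and $(yG)^{DD}=y(G^{ab})$. The last assertion follows since $y$ is fully faithful.
\end{proof}

\section{The axioms for the Lichtenbaum topos}\label{sect-axioms}

From now on $F$ is totally imaginary.

\subsection{The properties to be used}
We need only the following parts of the axioms of \cite{Mo} Section 5.2, whose numbering we keep.

\begin{enumerate}
\item[(1)] There is a morphism $\gamma:\bX_L\to\bX_{et}$. One sets $\bU_L:=\bX_L/\gamma^*\bU$.
\item[(2)] There is a morphism $\bX_L\to\T$. For $\bU$ connected, $\bU_L$ is connected and locally connected over $\T$ and has a $\T$-point, and its fundamental group is pro-represented by a locally compact strict pro-group $(G_\alpha)$.
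\item[(3)] There is an isomorphism $C_{\bU}\simeq\pi_1(\bU_L)^{ab}$.
\item[(4)] Under these isomorphisms, a map $\bar{V}\to\bU$ induces the norm $C_{\bar{V}}\to C_{\bU}$.
\item[(7)] For $v\in X_\infty$, the pull-back of the closed embedding $u_v$ along $\gamma$ is a closed embedding $i_v:B_{W_{k(v)}}\to\bX_L$.
\item[(8)] For $v\in X_\infty$, the composite of $i_v$ with the morphism $\bX_L\to B_{\Pic(\bX)}$ given by (3) is induced by the natural map $W_{k(v)}\to\Pic(\bX)$.
\item[(9)] One has $H^n(\bU_L,\tR)=0$ for all $\bU$ and all $n\geq2$.
\end{enumerate}

As in the computation of $H^1$ in \cite{Mo} Section 6.1, Axiom (3) is understood to present $C_{\bU}$ as the projective limit of its quotients $G_\alpha^{ab}$. This covers the case where (3) is an isomorphism of pro-groups.

\subsection{First consequences}

\begin{lem}\label{lem-H1}
For $A=\Z$, $\R$ or $\Sone$ and $\bU$ connected, one has $H^0(\bU_L,\widetilde{A})=A$ and $H^1(\bU_L,\widetilde{A})=\Hom_c(C_{\bU},A)$, the restriction maps on $H^1$ being dual to the norms. Moreover $\gamma_*\Z=\Z$, $R^1\gamma_*\Z=0$, and there is an exact sequence
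\begin{equation}\label{RH}
0\to\xi_*\R\to\mathcal{H}\to R^2\gamma_*\Z\to0,
\end{equation}
where $\mathcal{H}=R^1\gamma_*\tS$ is the sheaf associated with $\bU\mapsto C_{\bU}^D$.
\end{lem}

\begin{proof}
Some neighbourhood of $0$ in $A$ contains no nonzero subgroup. So a continuous homomorphism $C_{\bU}\to A$ factors through some $G_\alpha^{ab}$, and the first assertion follows from (\ref{H1}) and Axioms (2)--(4). The surjection $\log|\cdot|:C_{\bU}\to\R$ has compact kernel and is compatible with norms. Hence $\Hom_c(C_{\bU},\Z)=0$, and $\bU\mapsto\Hom_c(C_{\bU},\R)=\R\cdot\log|\cdot|$ is the sheaf $\xi_*\R$. Now apply $R\gamma_*$ to (\ref{exp}), noting that $R^2\gamma_*\tR=0$ by Axiom (9).
\end{proof}

The \emph{fundamental class} is $\theta:=\log|\cdot|\in\Hom_c(\Pic(\bX),\R)=H^1(\bX_L,\tR)$.

\section{Cohomology}\label{sect-coh}

\subsection{Compact support in low degrees}
Let $A$ be $\Z$, $\R$ or $\Sone$, and put $H^n_c(\widetilde{A})=H^n(\bX_L,\varphi_!\widetilde{A})$. By Axiom (7), the closed complement of $X_L$ is $\coprod_{v\mid\infty}B_{W_{k(v)}}$, and by Axiom (8) the $i_v$ are morphisms over $\T$. We therefore have an exact sequence
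\begin{equation}\label{open-closed}
0\to\varphi_!\widetilde{A}\to\widetilde{A}\to\bigoplus_{v\mid\infty}i_{v*}\widetilde{A}\to0,
\end{equation}
and the functors $i_{v*}$ are exact. Taking cohomology, we find $H^0_c(\widetilde{A})=0$ and an exact sequence, natural in $A$,
\begin{multline}\label{long}
0\to A^{X_\infty}/A\to H^1_c(\widetilde{A})\to\Hom_c(\Pic(\bX),A)\\
\xrightarrow{\ \rho_A\ }\Hom_c(W,A)\to H^2_c(\widetilde{A})\to H^2(\bX_L,\widetilde{A}).
\end{multline}
By Axiom (8), $\rho_A$ is induced by the middle map of (\ref{pic}).

\begin{prop}\label{prop-low}
The map $H^1_c(\Z)\to H^1_c(\tR)$ is the inclusion $\Z^{X_\infty}/\Z\subset\R^{X_\infty}/\R$. One has $H^2_c(\tR)=\Hom(\Lambda,\R)$, and the map $H^2_c(\Z)\to H^2_c(\tR)$ has kernel $Cl(F)^D$ and image $\Hom(\Lambda,\Z)$. Finally $H^n_c(\tR)=0$ for $n\geq3$.
\end{prop}

\begin{proof}
By (\ref{pic}), the kernel of $\rho_A$ is $\Hom(Cl(F),A)$. This gives the first assertion. It also shows that $H^1_c(\tR)\to H^1_c(\tS)$ has cokernel $Cl(F)^D$.

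For $A=\R$ or $\Sone$, restriction identifies the cokernel of $\rho_A$ with $\Hom(\Lambda,A)$. Indeed, a homomorphism $\Lambda\to A$ extends continuously to $W$ since $\Lambda$ is discrete, and a continuous homomorphism on the open subgroup $W/\Lambda$ extends to $\Pic(\bX)$ since $A$ is divisible. By (\ref{long}) and Axiom (9), the map $H^2_c(\tR)\to H^2_c(\tS)$ is thus the composite
$$H^2_c(\tR)=\Hom(\Lambda,\R)\to\Hom(\Lambda,\Sone)\hookrightarrow H^2_c(\tS),$$
whose kernel is $\Hom(\Lambda,\Z)$. The second assertion now follows from the exact sequence
$$H^1_c(\tR)\to H^1_c(\tS)\to H^2_c(\Z)\to H^2_c(\tR)\to H^2_c(\tS).$$
The last one follows from (\ref{open-closed}), (\ref{BR}) and Axiom (9).
\end{proof}

\subsection{The hypercohomology of the truncated complex}
The truncation does not change the cohomology in degrees at most $2$, so $\HH^n=H^n_c(\Z)$ for $n\leq2$. For the other degrees we need the next result, which is proved in Section \ref{subsect-Hecke}.

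\begin{thm}\label{thm-acyclic}
The sheaf $R^2\gamma_*\Z$ is acyclic, and its group $V$ of global sections is a $\Q$-vector space.
\end{thm}

\begin{prop}\label{prop-high}
One has $\HH^3\simeq\mu_F^D$, and $\HH^n=0$ for $n\geq4$.
\end{prop}

\begin{proof}
Axiom (7) and (\ref{BR}) give $R\gamma_*i_{v*}\Z=u_{v*}R\Gamma(B_{W_{k(v)}},\Z)=u_{v*}\Z$. The map $\Z\to\bigoplus_v u_{v*}\Z$ is an epimorphism, since it is onto over any connected $\bU$ with at most one archimedean point. Let $\mathcal{Z}$ be its kernel. Then $H^n(\bX_{et},\mathcal{Z})=H^n(\bX_{et},\Z)$ for $n\geq2$. By (\ref{open-closed}) and Lemma \ref{lem-H1}, the cohomology sheaves of $\tau_{\leq2}R\gamma_*(\varphi_!\Z)$ are $\mathcal{Z}$, $0$ and $R^2\gamma_*\Z$. So Theorem \ref{thm-acyclic} and (\ref{AV}) give $\HH^n=0$ for $n\geq4$, together with an exact sequence
$$Cl(F)^D\to\HH^2\to V\xrightarrow{\ d\ }\Hom(\OO_F^\times,\Q/\Z)\to\HH^3\to0.$$
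The kernel of $d$ is a torsion-free quotient of $\HH^2$ by a finite group, so it is free of rank $r$ by Proposition \ref{prop-low}. Hence $d(V)\simeq V/\ker d$ is divisible and has exactly $m^r$ elements killed by $m$, for each $m\geq1$. Being divisible, it maps to zero in the finite quotient $\mu_F^D$ of $\Hom(\OO_F^\times,\Q/\Z)$. It is therefore contained in $\Hom(\Lambda,\Q/\Z)\simeq(\Q/\Z)^r$, and equal to this group by the count of $m$-torsion. Thus the cokernel of $d$ is $\mu_F^D$.
\end{proof}

\subsection{The zeta function at $s=0$}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (a) follows from Propositions \ref{prop-low} and \ref{prop-high}.

By Axiom (8), $i_v^*\theta$ is the identity of $W_{k(v)}=\R$. On the closed complement of $X_L$, cup product with $\theta$ thus sends $(a_v)\in\R^{X_\infty}$ to the linear form $x\mapsto\sum a_vx_v$ on $W$. For $A=\R$, (\ref{open-closed}) is a sequence of $\tR$-modules, so its boundary maps commute with $\cup\,\theta$ up to sign. Hence $\cup\,\theta:H^1_c(\tR)\to H^2_c(\tR)$ is, up to sign, the map
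$$\R^{X_\infty}/\R\longrightarrow\Hom(\Lambda,\R),\qquad(a_v)\longmapsto\Big(u\mapsto\sum_{v\mid\infty}a_v\log|u|_v\Big).$$
Changing the bases $B^n$ only affects signs. By Proposition \ref{prop-low}, we may take for $B^1$ the classes of $r$ distinct places $v_1,\dots,v_r$, and for $B^2$ the basis dual to a system of fundamental units $\varepsilon_1,\dots,\varepsilon_r$. The matrix of the above map is then $(\log|\varepsilon_j|_{v_i})$, of determinant $\pm R_F\neq0$. This proves (b).

For an acyclic complex concentrated in degrees $n$ and $n+1$, the determinant of \cite{Li} is that of the differential raised to the power $(-1)^n$. Here it is $\pm R_F^{-1}$. The only torsion in $\HH^*$ is $Cl(F)^D$ in degree $2$ and $\mu_F^D$ in degree $3$. So the right hand sides in (c) are $-r+2r=r$ and $\pm|Cl(F)|\,R_F/|\mu_F|$, and (c) is the class number formula.
\end{proof}

\subsection{The sheaf of Hecke characters}\label{subsect-Hecke}
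It remains to prove Theorem \ref{thm-acyclic}. By (\ref{RH}) this is a question about the sheaf $\mathcal{H}$, in which $\bX_L$ plays no further part.

\begin{lem}[Chevalley]\label{lem-Chevalley}
Let $x$ be a place of a number field $K$ and let $m\geq1$. There is a finite set $T$ of finite places, with $x\notin T$, such that every unit congruent to $1$ modulo all primes of $T$ is the $m$-th power of a unit.
\end{lem}

\begin{proof}
Let $e=|\mu_K|$ and fix a prime $\mathfrak{q}\neq x$ not dividing $e$. Put $k=m(N\mathfrak{q}-1)$ and $n=ek$. Let $K'=K(\mu_n)$, and let $K''/K'$ be the finite abelian extension generated by the $n$-th roots of the units of $K$. By Chebotarev's theorem, $\Gal(K''/K')$ is generated by the Frobenius elements of finitely many primes of $K'$, prime to $n$ and not above $x$. Let $T$ consist of $\mathfrak{q}$ and the primes of $K$ below these.

Let $u$ be a unit congruent to $1$ modulo $T$. By Hensel's lemma the chosen Frobenius elements fix $u^{1/n}$, so $u$ is an $n$-th power in $K'$. Its class in $K^\times/K^{\times n}=H^1(K,\mu_n)$ therefore comes from $H^1(G,\mu_n)$, where $G=\Gal(K'/K)\subset(\Z/n)^\times$. A central element of a group acts trivially on cohomology (Sah's lemma), so $H^1(G,\mu_n)$ is killed by the ideal of $\Z/n$ generated by the $g-1$, $g\in G$. The subgroup of $\mu_n$ killed by this ideal is $\mu_n^G=\mu_K$, so the ideal is $(e)$. Hence $u^e=z^n$ for a unit $z$ of $K$, that is, $u=\zeta z^k$ with $\zeta\in\mu_K$. Reduction modulo $\mathfrak{q}$ is injective on $\mu_K$ and sends $u$ and $z^k$ to $1$. So $\zeta=1$.
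\end{proof}

We define two presheaves, whose restriction maps are dual to the norms:
\begin{align*}
\mathcal{I}(\bU)&=\{\psi\in(K_\infty^\times)^D:\ \psi(\OO_w^\times)=0\text{ for all }w\in U_\infty\},\\
\mathcal{J}(\bU)&=\Hom(\OO_K^\times,\R/\Q).
\end{align*}

\begin{lem}\label{lem-IJ}
Both $\mathcal{I}$ and $\mathcal{J}$ are acyclic sheaves, and their groups of global sections are $\Q$-vector spaces.
\end{lem}

\begin{proof}
For $w$ above $v\in X_\infty$ we have $K_w=F_v$, and the archimedean norm maps are just products over the places above a given one. So the definition of $\mathcal{I}$ amounts to a sequence
$$0\to\mathcal{I}\to\bigoplus_{v\mid\infty}\eta_{v*}(F_v^\times)^D\to\bigoplus_{v\mid\infty}u_{v*}(\OO_v^\times)^D\to0$$
which is exact over every $\bU$, in particular over $\bX$. By Section \ref{subsect-etale}, $\mathcal{I}$ is an acyclic sheaf. Moreover $\mathcal{I}(\bX)=W^D$ is a real vector space.

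For a finite Galois extension $L/K$, the norm identifies the coinvariants of $\OO_L^\times\otimes\Q$ with $\OO_K^\times\otimes\Q$. Since $\R/\Q$ is a $\Q$-vector space, $K\mapsto\Hom(\OO_K^\times,\R/\Q)$ is thus a sheaf $M$ of $\Q$-vector spaces on $\Spec(F)$. So $\mathcal{J}=\xi_*M$ is acyclic by Section \ref{subsect-etale}.
\end{proof}

Let $a:C_{\bU}^D\to\mathcal{I}(\bU)$ be restriction to $K_\infty^\times$. Let $b:\mathcal{I}(\bU)\to\mathcal{J}(\bU)$ be restriction to $\OO_K^\times$, followed by $\R/\Z\to\R/\Q$. These are morphisms of presheaves.

\begin{prop}\label{prop-resolution}
The sequence of sheaves
$$0\to\mathcal{H}\xrightarrow{\ a\ }\mathcal{I}\xrightarrow{\ b\ }\mathcal{J}\to0$$
is exact, and $b$ is surjective on sections over every $\bU$.
\end{prop}

\begin{proof}
A character $\chi\in C_{\bU}^D$ has finite image on the profinite group $\widehat{\OO}_K^\times=\prod_{w\nmid\infty}\OO_w^\times$, and it kills the diagonal image of $\OO_K^\times$ in $K_\infty^\times\times\widehat{\OO}_K^\times$. So $a(\chi)$ has finite image on $\OO_K^\times$, and $ba=0$.

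\emph{Injectivity of $a$.} If $a(\chi)=0$, then $\chi$ has finite order, because the image of $K_\infty^\times\times\widehat{\OO}_K^\times$ has finite index in $C_K$. By the existence theorem, the kernel of $\chi$ in $C_K$ is the norm group of a finite extension $L/K$ unramified over $U$. The normalization of $\bU$ in $L$ is an \'etale covering, on which $\chi$ restricts to $\chi\circ N_{L/K}=0$.

\emph{Exactness at $\mathcal{I}$.} Let $\psi\in\mathcal{I}(\bU)$ with $b(\psi)=0$, and let $x$ be a closed point of $\bU$. As $\OO_K^\times$ is finitely generated, $\psi$ kills the $m$-th powers of units for some $m$. Take $T$ as in Lemma \ref{lem-Chevalley}, and let $\Omega\subset\widehat{\OO}_K^\times$ be the open subgroup of elements congruent to $1$ modulo $T$. The character $(z,\omega)\mapsto\psi(z)$ of $K_\infty^\times\times\Omega$ kills the principal id\`eles of this group. It is thus a character of an open subgroup of $C_K$, and it extends to a character $\chi$ of $C_K$ since $\Sone$ is divisible. By construction $\chi\in C_{\bU-T}^D$ and $a(\chi)=\psi$ on the neighbourhood $\bU-T$ of $x$.

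\emph{Surjectivity of $b$.} Let $\ell=(\log|\cdot|_w)_w:K_\infty^\times\to\prod_{w\mid\infty}\R$. A homomorphism $f:\OO_K^\times\to\R/\Q$ kills $\mu_K$, so it factors through the discrete subgroup $\ell(\OO_K^\times)$. Choose a real linear form $\lambda$ lifting $f$ on a basis of this subgroup. Then $\lambda\circ\ell$ modulo $\Z$ lies in $\mathcal{I}(\bU)$ and is sent to $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-acyclic}]
By Lemma \ref{lem-IJ} and Proposition \ref{prop-resolution}, $\mathcal{H}$ is acyclic, and $\mathcal{H}(\bX)$ is the kernel of a map of $\Q$-vector spaces. The sheaf $\xi_*\R$ is acyclic as well. By (\ref{RH}), $R^2\gamma_*\Z$ is acyclic and $V=\mathcal{H}(\bX)/\R$ is a $\Q$-vector space.
\end{proof}

\end{document}
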